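\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[The critical Hardy coefficient]{The critical Hardy coefficient for anisotropic elliptic equations with general growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear elliptic problems, Hardy potential, convex symmetrization, Lorentz spaces}

\begin{abstract}
We consider Dirichlet problems modelled on
\[
-\Q u=\beta(|u|)H(Du)^q+\frac{\lambda}{H^o(x)^p}|u|^{p-2}u+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
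\]
where $\Q$ is the $p$-Laplacian of a norm $H$ and $0<p-1<q\le p<N$. For every continuous $\beta\ge0$ and every $1<m<N/p$ we determine the critical value of $\lambda$ below which this problem is solvable, with the natural regularity, in all bounded domains and for all data in the Lorentz spaces $L(m,\sigma)$, $0<\sigma\le\infty$. Under a condition on $\beta$ weaker than that of Della Pietra and Gavitone, and for their whole class of operators, the critical value is the same as for $\beta=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a norm of $\R^N$, $N\ge2$, of class $C^1$ away from the origin, and let $H^o$ be its polar. For $1<p<N$ put $\Q u=\dv\big(H(Du)^{p-1}DH(Du)\big)$. This paper is about Dirichlet problems whose model is
\begin{equation}\label{model}
\begin{cases}
-\Q u=\beta(|u|)H(Du)^q+\dfrac{\lambda}{H^o(x)^p}|u|^{p-2}u+f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
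\end{cases}
\end{equation}
Here $\Omega$ is bounded and open, $p-1<q\le p$, $\lambda\ge0$, and $\beta\ge0$ is continuous. We ask how large $\lambda$ can be if \eqref{model} is to be solvable for all data of a given summability $m\in(1,N/p)$.

For $\beta=0$ and the Euclidean norm, the answer involves the Hardy constant $\Lambda_N=(\frac{N-p}p)^p$ and the numbers
\[
\Lambda(m)=\frac{N(m-1)(N-mp)^{p-1}}{m^p(p-1)^{p-1}}\le\Lambda((p^*)')=\Lambda_N;
\]
see \cite{GP,BOP,dS}. For $\lambda=0$, the case of constant $\beta$ is treated in \cite{GMP}. The effect of the decay of $\beta$ is studied in \cite{PS} for $q=p$, and in \cite{LMS} for $q<p=2$.

When both terms are present, a constant $\beta$ can destroy existence altogether \cite{AP}. For $q=p$, the Euclidean norm and Lebesgue data, Leonori, Mart\'inez-Aparicio and Primo \cite{LMP} obtain existence and nonexistence results according to the behaviour of $\beta$ at infinity. A gradient term of the opposite sign is instead regularizing; see \cite{AMM} and its references.

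The work closest to ours is that of Della Pietra and Gavitone \cite{DG}. They assume
\begin{equation}\label{Binf}
B(\infty)=\Big(\frac{|\Omega|}{\kappa_N}\Big)^{\frac{p-q}N}\Big(\int_0^\infty\beta^{\frac1{q-p+1}}dt\Big)^{q-p+1}<\infty,
\end{equation}
where $\kappa_N=|\{H^o<1\}|$. For a class of Leray--Lions problems containing \eqref{model}, they prove existence and Lorentz estimates when $f\in L(m,\sigma)$ and $\lambda<e^{-B(\infty)}\Lambda(m)$. They need $\sigma\ge\max\{1,\frac1{p-1}\}$ for the estimate of $u$, and $\sigma\ge p'$ for that of $Du$.

We improve these results in two steps. First, the factor $e^{-B(\infty)}$ and the restrictions on $\sigma$ can be removed, and \eqref{Binf} can be weakened. For \eqref{model} it is enough that
\begin{equation}\label{simple}
t^{q-p}\int_t^{2t}\beta(s)\,ds\to0\qquad\text{as }t\to\infty.
\end{equation}
The resulting range $\lambda<\Lambda(m)$ is optimal for every such $\beta$. If $q=p$, condition \eqref{simple} is also necessary for solvability up to $\Lambda_N$.

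Second, we drop every assumption on $\beta$. We define a number $\lambda^*(m)\le\Lambda(m)$, explicitly if $q<p$ and by a one-dimensional max-min formula if $q=p$, and we prove that it is the exact threshold for \eqref{model}.

As in \cite{DG}, we use Talenti's method \cite{Ta} with convex symmetrization \cite{AFLT}. However, we do not estimate norms directly: we bound the rearrangement of $u$ pointwise by a radial barrier adapted to $f$. When $q<p$ and only $\int\beta$ is controlled, we also construct a supersolution by minimization.

The results are stated in Section 3. Sections 4 and 5 contain the existence proofs, and Section 6 the proof of optimality.

\section{Notation and preliminaries}

We write $\W_r=\{H^o<r\}$ and $T_j(s)=\max\{-j,\min\{s,j\}\}$, and we define $R$ by $|\Omega|=\kappa_NR^N$. The symbol $\approx$ denotes two-sided bounds with positive constants. Put $a_H(\xi)=H(\xi)^{p-1}DH(\xi)$. Whenever $\Q$ appears, $H^p$ is assumed strictly convex, that is, $a_H$ is strictly monotone. Then $H^o\in C^1(\R^N\setminus\{0\})$, $H(DH^o)=1$ and $DH(DH^o(x))=x/H^o(x)$.

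\subsection{Rearrangements and Lorentz spaces}
Let $\mu_u(t)=|\{|u|>t\}|$, let $u^*$ be the decreasing rearrangement of $u$, and set $u^\#(r)=u^*(\kappa_Nr^N)$. Thus $u^\#(H^o(x))$ is the convex symmetrization of $u$. For $0<\sigma\le\infty$, the quasinorm of $L(m,\sigma)$ is, up to a constant factor,
\[
\|u\|_{m,\sigma}=\|r^{N/m}u^\#(r)\|_{L^\sigma(dr/r)}.
\]
For $u\in W_0^{1,p}(\Omega)$ the function $t\mapsto\int_{\{|u|\le t\}}H(Du)^p\,dx$ is absolutely continuous. We call its derivative $\Phi_u$. The coarea formula and the isoperimetric and H\"older inequalities give (see \cite{AFLT})
\begin{equation}\label{tal}
N\kappa_N^{1/N}\mu_u^{1-1/N}\le\Phi_u^{1/p}(-\mu_u')^{1/p'}\qquad\text{a.e. in }(0,\infty).
\end{equation}

\subsection{Radial functions}
Set
\[
F(\alpha)=(N-p)\alpha^{p-1}-(p-1)\alpha^p,\quad \alpha_*=\frac{N-p}p,\quad\bar\alpha=\frac{N-p}{p-1},\quad\alpha_m=\frac{N-mp}{m(p-1)}.
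\]
The function $F$ increases from $0$ to $\Lambda_N$ on $[0,\alpha_*]$, then decreases, and vanishes at $\bar\alpha$. We have $F(\alpha_m)=\Lambda(m)$, and $\alpha_m>\alpha_*$ exactly when $m<(p^*)'$. For $0<\lambda\le\Lambda_N$ we denote by $\alpha_-(\lambda)\le\alpha_+(\lambda)$ the positive roots of $F=\lambda$.

A positive, decreasing, locally Lipschitz function $V(r)$ is \emph{admissible} if $J_V=r^{N-1}|V'|^{p-1}$ is positive and nondecreasing. With $y_V=r|V'|/V$ we have, almost everywhere,
\begin{equation}\label{ric}
\LL V:=r^{p+1-N}V^{1-p}J_V'=F(y_V)+r\,(y_V^{p-1})'.
\end{equation}
The singular parts of the derivatives of $J_V$ and $y_V$ are nonnegative, so lower bounds for their pointwise derivatives can be integrated. For smooth $V$ and $r=H^o(x)$ one has $-\Q V=r^{1-N}J_V'$ weakly.

The next lemma replaces $f$ by a slowly varying majorant, in the manner of the frequency envelopes of harmonic analysis.

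\begin{lem}\label{env}
Let $0<\alpha'<\alpha_m<\alpha''$, $0\ne f\in L(m,\sigma)$ and $K\ge0$. Put $e(r)=\min\{r^{-\alpha'},r^{-\alpha''}\}$ and
\[
W(r)=\max\Big\{K\,e(r/R),\ \sup_{0<\rho<R}\big(\rho^pf^\#(\rho)\big)^{\frac1{p-1}}e(r/\rho)\Big\},\qquad r>0.
\]
Then $f^\#\le r^{-p}W^{p-1}$ and
\begin{gather}
W(r)\le\max\big\{K(R/r)^{\alpha'},\,C\|f\|_{m,\sigma}^{1/(p-1)}r^{-\alpha_m}\big\},\label{Wpt}\\
[W]:=\|(r^{\alpha_m}W)^{p-1}\|_{L^\sigma((0,\infty),dr/r)}\le C\big(\|f\|_{m,\sigma}+(KR^{\alpha_m})^{p-1}\big).\label{Wnorm}
\end{gather}
For each $\delta>0$ there is a smooth $\widetilde W$ with $W\le\widetilde W\le C_\delta W$, $\alpha'\le y_{\widetilde W}\le\alpha''$ and $|ry_{\widetilde W}'|\le\delta$. The constants do not depend on $f$, $K$, $R$.
\end{lem}

\begin{proof}
The first claim follows by taking $\rho=r$. The sequence $f_j=2^{jN/m}f^\#(2^j)$, $j\in\mathbb Z$, has $\ell^\sigma$ quasinorm at most $C\|f\|_{m,\sigma}$. Since $(p-1)\alpha_m+p=N/m$, for $K=0$ and $2^i\le r\le 2^{i+1}$ we have
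\[
(r^{\alpha_m}W)^{p-1}\le C\sum_j2^{-\delta_0|i-j|}f_j
\]
with some $\delta_0>0$. Convolution with an exponentially decaying sequence is bounded on $\ell^\sigma$ for all $0<\sigma\le\infty$. This gives \eqref{Wpt} and \eqref{Wnorm}, the term containing $K$ being explicit. Finally, $\log W(e^\tau)$ is Lipschitz in $\tau$ with slope in $[-\alpha'',-\alpha']$. Convolve it with a sufficiently wide mollifier and add a constant.
\end{proof}

\section{Statement of the problem and main results}

We work in the class of problems of \cite{DG}:
\begin{equation}\label{gen}
-\dv a(x,u,Du)=b(x,u,Du)+g(x,u)+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
The Carath\'eodory functions $a,b,g$ satisfy
\begin{gather}
a(x,s,\xi)\cdot\xi\ge H(\xi)^p,\qquad |a(x,s,\xi)|\le C_a\big(|\xi|^{p-1}+|s|^{p-1}+k_0(x)\big),\label{h1}\\
\big(a(x,s,\xi)-a(x,s,\xi')\big)\cdot(\xi-\xi')>0\quad\text{for }\xi\ne\xi',\\
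|b(x,s,\xi)|\le\beta(|s|)H(\xi)^q,\qquad g(x,s)s\le c(x)|s|^p,\qquad|g(x,s)|\le d(x)|s|^{p-1},\label{h3}
\end{gather}
where $k_0\in L^{p'}(\Omega)$, $d\in L(N/p,\infty)$, $c\ge0$ and $c^\#(r)\le\lambda r^{-p}$.

Following \cite{B6}, $u$ is an \emph{entropy solution} if $T_j(u)\in W_0^{1,p}(\Omega)$ for all $j>0$, the functions $b(x,u,Du)$ and $g(x,u)$ are integrable, and
\[
\int_\Omega a(x,u,Du)\cdot DT_j(u-\varphi)\le\int_\Omega(b+g+f)\,T_j(u-\varphi)
\]
for all $j>0$ and $\varphi\in W^{1,p}_0\cap L^\infty$. An entropy solution that lies in $W_0^{1,p}(\Omega)$ is a \emph{weak solution}, meaning that the equation can be tested with any $\zeta\in W_0^{1,p}\cap L^\infty$. To see this, take $\varphi=T_l(u)\pm\zeta$ and let $l\to\infty$.

We say that \eqref{gen} is \emph{of model type} if $a=a_H(\xi)$ and $b\ge0$, as in \eqref{model}. Let $\nu=1$ for problems of model type and $\nu=p/q$ otherwise, and put
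\[
\omega(t)=t^{q-p+1}\Big(\frac1t\int_t^{2t}\beta(s)^\nu ds\Big)^{1/\nu}.
\]

\emph{The critical value for $q<p$.} With the convention $\sup\emptyset=0$, let
\[
\alpha_\beta=\sup\Big\{\alpha>0:\ \liminf_{K\to\infty}\ \sup_{t\ge K}\,(K/t)^{\frac{p-q}\alpha}\omega(t)=0\Big\}\in[0,\infty].
\]
We define
\begin{equation}\label{lam1}
\lambda^*(m)=\begin{cases}\min\big\{\Lambda(m),\,F(\min\{\alpha_\beta,\alpha_*\})\big\}&\text{if }\omega(t)=o\big(t^{(p-q)/\alpha_m}\big)\text{ as }t\to\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{The critical value for $q=p$.} Let $\mathcal Y_m$ be the set of functions $y$, each defined on some half-line $[t_0,\infty)$ with $t_0>0$, such that:
\begin{itemize}
\item $y$ lies between two positive constants;
\item $y$ is the sum of a locally Lipschitz function and a nonincreasing one;
\item $\int_{t_0}^t\big(\frac1{y(\tau)}-\frac1{\alpha_m}\big)\frac{d\tau}\tau$ is a bounded function of $t$.
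\end{itemize}
We define
\begin{equation}\label{lam2}
\lambda^*(m)=\sup_{y\in\mathcal Y_m}\ \operatorname*{ess\,lim\,inf}_{t\to\infty}\ \mathcal G[y](t),\qquad
\mathcal G[y]=F(y)-t\beta(t)y^p-(p-1)t\,y^{p-1}y'.
\end{equation}
This is analogous to the formula of Hadeler and Rothe \cite{HR} for the minimal speed of a travelling front.

\begin{theo}\label{T1}
Assume \eqref{h1}--\eqref{h3}, with any continuous $\beta\ge0$. Let $1<m<N/p$, $0<\sigma\le\infty$ and $0\le\lambda<\lambda^*(m)$. Then for every $f\in L(m,\sigma)$ problem \eqref{gen} has an entropy solution $u$ such that:
\begin{itemize}
\item[(i)] $|u|^{p-1}\in L\big(\frac{Nm}{N-mp},\sigma\big)$;
\item[(ii)] $H(Du)^{p-1}\in L\big(\frac{Nm}{N-m},\sigma\big)$ if $m<(p^*)'$;
\item[(iii)] $u$ is a weak solution in $W_0^{1,p}(\Omega)$ if $m>(p^*)'$, or if $m=(p^*)'$ and $\sigma\le p'$.
\end{itemize}
If $b\ge0$ and $f\ge0$, then $u\ge0$.
\end{theo}

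The next theorem is the direct counterpart of \cite[Theorems 3.1 and 3.2]{DG}. Its hypothesis follows from \eqref{Binf} by H\"older's inequality, because $\nu\le p/q\le1/(q-p+1)$.

\begin{theo}\label{T2}
Assume in addition that $\omega(t)\to0$ as $t\to\infty$. Then $\lambda^*(m)=\Lambda(m)$ for every $m$. In particular, \eqref{gen} has a weak solution for all $\lambda<\Lambda_N$ and all $f\in L((p^*)',p')$.

Moreover, the solution in Theorem \ref{T1} can be chosen so that the quasinorms in \emph{(i)} and \emph{(ii)} are at most $C\|f\|_{m,\sigma}$ if $q<p$, and at most $C(1+\|f\|_{m,\sigma})$ if $q=p$, with $C$ independent of $f$.
\end{theo}

These thresholds cannot be improved.

\begin{theo}\label{T3}
Consider \eqref{model} in $\Omega=\W_R$, with any continuous $\beta\ge0$, $\lambda\ge0$ and $1<m<N/p$.
\begin{itemize}
\item[(i)] Let $q<p$ and $\lambda>\lambda^*(m)$, or let $q=p$ and $\lambda\ge\lambda^*(m)$. Then there are $R,A>0$ such that for $f=A\,H^o(x)^{-N/m}\in L(m,\infty)$ there is no entropy solution $u\ge0$ with $u^{p-1}\in L(\frac{Nm}{N-mp},\infty)$. If $q=p$, this holds for all $R$ and $A$.
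\item[(ii)] Let $\lambda\ge\Lambda(m)$. For all $R$ and $\sigma$ there is $0\le f\in L(m,\sigma)$ for which there is no entropy solution $u\ge0$ with $u^{p-1}\in L(\frac{Nm}{N-mp},\sigma)$.
\item[(iii)] Let $q=p$ and $f=1$. If a nonnegative entropy solution exists for every $\lambda<\Lambda_N$, then $\omega(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{theo}

\begin{rem}
Every value in $(0,\Lambda(m))$ occurs as $\lambda^*(m)$ for \eqref{model}.

If $q=p$ and $t\beta(t)\to\ell<\infty$, then $\lambda^*(m)=\Lambda(m)-\ell\alpha_m^p$ by Lemma \ref{values}. This regular case is of the kind studied in \cite{PS,LMP}. For $p=2$, the inequality $\lambda^*(m)>0$ is the condition $\ell<\frac{N(m-1)}{N-2m}$ of \cite{PS}.

If $q<p$, fix $\alpha>0$. Let $\beta$ be supported in the intervals $[j!,j!+1]$, $j\ge2$, with integral $(j!\,j^{1/\alpha})^{p-q}$ on the $j$-th one. For large $t$, the function $\omega$ vanishes outside the intervals $[j!/2,j!+1]$. On the $j$-th of these it is at most $Cj^{(p-q)/\alpha}$, and $\omega(j!)=j^{(p-q)/\alpha}$. Hence $\alpha_\beta=\alpha$, and $\lambda^*(m)=\min\{\Lambda(m),F(\alpha)\}$ for $\alpha\le\alpha_*$.
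\end{rem}

\begin{rem}
The two choices of $\nu$ give the same $\lambda^*(m)$ if $q=p$ or if $\beta$ is monotone. In these cases, and under the hypothesis of Theorem \ref{T2}, the threshold is therefore exact for the whole class \eqref{gen}.

For $q<p$ two points are left open. We do not know whether $\nu=p/q$ can be lowered for problems that are not of model type, and we do not decide the endpoint $\lambda=\lambda^*(m)<\Lambda(m)$. Note also that for $q<p$ the threshold refers to all bounded domains together; a particular domain may allow a larger $\lambda$.
\end{rem}

\section{A priori estimates and approximating problems}

Fix $\eta>0$ and $0<\underline y\le\overline y<\bar\alpha$. In this section, constants depend only on these numbers and on $N,p,q,H,\lambda,\|d\|_{N/p,\infty}$. Put
\[
\vartheta_0=\frac{\lambda+\eta}{\lambda+3\eta},\qquad\vartheta_1=\frac{\lambda+2\eta}{\lambda+3\eta}.
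\]
Choose $L_0>2$ and $\vartheta_2\in[\frac12,1)$ such that
\begin{equation}\label{L0}
\vartheta_1^{-1/(p-1)}\big(1-(2/L_0)^{\bar\alpha}\big)\ge\vartheta_2^{-\bar\alpha},
\end{equation}
and let $\vartheta=\vartheta_2^{\underline y}<1$.

A \emph{barrier at level $k>0$} is an admissible function $V$ from an interval $(0,R_k]$ onto $[k,\infty)$, with inverse $t\mapsto R_t$, such that
\begin{equation}\label{bar}
\underline y\le y_V\le\overline y,\qquad\LL V\ge\lambda+3\eta,\qquad R_{2k}\ge L_0R,\qquad f^\#\le\eta\,r^{-p}V^{p-1}.
\end{equation}
We set $\hat R_t=\min\{R_t,R\}$ and $\Theta(t)=N\kappa_NJ_V(R_t)$. The function $\Theta$ is nonincreasing, and the bounds on $y_V$ give, for $t\ge k$,
\begin{equation}\label{Theta}
R_{2t}\approx R_t,\qquad\Theta(2t)\approx\Theta(t)\approx t^{p-1}R_t^{N-p},\qquad\sum_{j\ge0}\Theta(2^jt)\le C\Theta(t).
\end{equation}
The last inequality uses $R_{2^jt}\le2^{-j/\overline y}R_t$ and $\overline y<\bar\alpha$. For $A\ge1$, the function $AV$ is a barrier at level $Ak$, and its function $\Theta$ is $A^{p-1}\Theta(t/A)\ge\Theta(t)$.

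Inequalities between $u^\#$ and $V$ are always meant on $(0,R)$. If $u^\#\le V$, then $\mu_u(t)\le\kappa_N\hat R_t^N$. By the Hardy--Littlewood inequality and \eqref{bar}, every $E\subset\Omega$ with $|E|\le\kappa_NR_t^N$ then satisfies
\begin{equation}\label{HL}
\int_E\big(c|u|^{p-1}+|f|\big)\le N\kappa_N(\lambda+\eta)\int_0^{R_t}V^{p-1}r^{N-p-1}dr\le\vartheta_0\Theta(t),\qquad\int_Ed|u|^{p-1}\le C\Theta(t).
\end{equation}

\begin{lem}\label{gain}
Let $V$ be a barrier at level $k$ and let $u\in W_0^{1,p}(\Omega)$. If $\Phi_u\le\vartheta_1\Theta$ a.e. in $(2k,\infty)$, then $u^\#\le\vartheta V$.
\end{lem}

\begin{proof}
Write $\mu_u=\kappa_N\rho^N$. For a.e. $t>2k$ with $\rho(t)>0$, inequality \eqref{tal} and the definition of $\Theta$ give
\[
\frac d{dt}\rho^{-\bar\alpha}\ge\bar\alpha\Big(\frac{N\kappa_N}{\Phi_u}\Big)^{\frac1{p-1}},\qquad\frac d{dt}R_t^{-\bar\alpha}=\bar\alpha\Big(\frac{N\kappa_N}{\Theta}\Big)^{\frac1{p-1}}.
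\]
Since $\rho^{-\bar\alpha}$ is nondecreasing, integration yields
\[
\rho(t)^{-\bar\alpha}\ge\vartheta_1^{-1/(p-1)}\big(R_t^{-\bar\alpha}-R_{2k}^{-\bar\alpha}\big).
\]
By \eqref{L0}, $\rho(t)\le\vartheta_2R_t$ whenever $R_t\le2R$. Given $r<R$, take $t=V(r/\vartheta_2)$. Then $\rho(t)\le r$, so $u^\#(r)\le V(r/\vartheta_2)\le\vartheta V(r)$.
\end{proof}

\begin{lem}\label{absorb}
There is $\eps_0>0$ with the following property. Let $V$ be a barrier at level $k$. Let $u\in W_0^{1,p}\cap L^\infty$ satisfy $u^\#\le V$ and
\[
-\dv a(x,u,Du)=\mathfrak b+\mathfrak h,\qquad\mathfrak b,\mathfrak h\in L^1(\Omega),\qquad\mathfrak h\sign u\le c|u|^{p-1}+|f|.
\]
Then $S=\operatorname{ess\,sup}_{t>2k}\Phi_u/\Theta$ is finite. If
\begin{equation}\label{dyad}
\int_{\{t<|u|\le2t\}}|\mathfrak b|\le\eps_0(1+S)\Theta(t)\qquad\text{for all }t\ge2k,
\end{equation}
then $S\le\vartheta_1$, $u^\#\le\vartheta V$, and $\int_{\{|u|>t\}}|\mathfrak b|\le\Theta(t)$ for $t\ge2k$.
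\end{lem}

\begin{proof}
Test with $\delta^{-1}T_\delta((|u|-t)^+)\sign u$ and let $\delta\to0$. This gives
\begin{equation}\label{flux}
\Phi_u(t)\le\int_{\{|u|>t\}}\big(|\mathfrak b|+c|u|^{p-1}+|f|\big)\qquad\text{for a.e. }t>0.
\end{equation}
Thus $\Phi_u$ is bounded and vanishes for large $t$, so $S<\infty$. Summing \eqref{dyad} over the levels $2^jt$ we get $\int_{\{|u|>t\}}|\mathfrak b|\le C\eps_0(1+S)\Theta(t)$. By \eqref{flux} and \eqref{HL}, $S\le\vartheta_0+C\eps_0(1+S)$. For small $\eps_0$ this implies $S\le\vartheta_1$, and Lemma \ref{gain} applies.
\end{proof}

A barrier at level $k$ is \emph{adapted to $\beta$} if
\begin{align}
&\LL V\ge\lambda+3\eta+V\beta(V)y_V^p&&\text{when }q=p,\label{ad1}\\
&\hat R_t^{\,p-q}\omega(t)\le\eps\quad\text{for all }t\ge k&&\text{when }q<p.\label{ad2}
\end{align}
Here $\eps\in(0,\frac14]$ is a small constant, fixed in the next proof.

For $q=p$ put $\Gamma(t)=\int_0^t\beta(|s|)\,ds$. Then \eqref{ad1} reads
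\begin{equation}\label{wt}
\big(e^{\Gamma(V)}J_V\big)'\ge(\lambda+3\eta)e^{\Gamma(V)}r^{N-p-1}V^{p-1}.
\end{equation}
The right-hand side is at least $e^{\Gamma(V)}J_V/(Cr)$. Hence $-\Theta'\ge\beta\Theta$, and
\begin{equation}\label{wt2}
\int_t^\infty\beta\,\Theta\le\Theta(t),\qquad\lim_{t\to\infty}e^{\Gamma(t)}\Theta(t)=0.
\end{equation}

Let $\chi_n(s)=\min\{1,(2-|s|/n)^+\}$, $b_n=\chi_n(s)T_n(b)$, $g_n=T_n(g)$ and $f_n=T_n(f)$. The approximating problems are
\begin{equation}\label{app}
-\dv a(x,u_n,Du_n)=b_n(x,u_n,Du_n)+g_n(x,u_n)+f_n,\qquad u_n\in W_0^{1,p}\cap L^\infty.
\end{equation}

We use two classical facts \cite{LL,BMP}.
\begin{itemize}
\item[(S)] If $z_n\rightharpoonup z$ in $W_0^{1,p}$ and $\int(a(x,z_n,Dz_n)-a(x,z_n,Dz))\cdot D(z_n-z)\to0$, then $z_n\to z$ strongly.
\item[(E)] If $\mathcal N\colon W_0^{1,p}\to L^{p'}$ is continuous and $|\mathcal N(u)|\le3n$ for all $u$, then $-\dv a(x,u,Du)=\mathcal N(u)$ has a solution in $W_0^{1,p}$. Every solution satisfies $\|u\|_\infty\le M_n$, with $M_n$ independent of $\mathcal N$.
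\end{itemize}
Indeed, the operator in (E) is bounded, continuous, coercive and, by (S), pseudomonotone. The bound is Stampacchia's.

\begin{prop}\label{approx}
Let $V$ be a barrier at level $k$ adapted to $\beta$. For every $n$, problem \eqref{app} has a solution such that
\begin{equation}\label{unif}
u_n^\#\le V,\qquad\int_{\{|u_n|>t\}}|b_n(x,u_n,Du_n)|\le C\Theta(t)\quad\text{for }t\ge4k.
\end{equation}
\end{prop}

\begin{proof}[Proof when $\nu=p/q$]
This case includes $q=p$. Let
\[
A(u)=\sup_{0<r<R}(T_{M_n}u)^\#(r)/V(r).
\]
The functional $A$ is continuous for convergence in measure. Indeed, $|\{|u-v|>\delta\}|\le\delta$ implies $u^*(\tau+\delta)\le v^*(\tau)+\delta$, and $1/V$ extends continuously to $[0,R]$ with value $0$ at $0$.

Take a continuous $\phi\colon[0,\infty)\to[0,1]$ with $\phi=1$ on $[0,\vartheta]$ and $\phi=0$ on $[1,\infty)$. By (E) there is a solution $u$, with $|u|\le M_n$, of
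\[
-\dv a(x,u,Du)=\phi(A(u))\,b_n(x,u,Du)+g_n(x,u)+f_n.
\]
If $A(u)\ge1$, the gradient term is absent. Lemma \ref{absorb} with the barrier $A(u)V$ then gives $A(u)\le\vartheta A(u)$, which is absurd. Hence $u^\#\le V$. It remains to prove the second estimate in \eqref{unif} and the inequality $u^\#\le\vartheta V$, which gives $\phi(A(u))=1$.

Let $q=p$. Test with $e^{\Gamma(|u|)}\delta^{-1}T_\delta((|u|-t)^+)\sign u$, so that the derivative of the exponential absorbs the gradient term. By the Hardy--Littlewood inequality and \eqref{wt}, for a.e. $t>k$,
\[
e^{\Gamma(t)}\Phi_u(t)\le\int_{\{|u|>t\}}e^{\Gamma(|u|)}\big(c|u|^{p-1}+|f|\big)\le\vartheta_0e^{\Gamma(t)}\Theta(t).
\]
Lemma \ref{gain} and \eqref{wt2} give both claims.

Let $q<p$. By \eqref{Theta}, $\mu_u(t)\le C\hat R_t^pt^{1-p}\Theta(t)$. H\"older's inequality gives, for $t\ge2k$,
\[
\int_{\{t<|u|\le2t\}}\beta(|u|)H(Du)^q\le\Big(\int_t^{2t}\beta^{p/q}\Phi_u\Big)^{q/p}\mu_u(t)^{1-q/p}\le C\hat R_t^{\,p-q}\omega(t)S^{q/p}\Theta(t).
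\]
For small $\eps$ this is \eqref{dyad}, and Lemma \ref{absorb} gives both claims.
\end{proof}

\begin{proof}[Proof when $q<p$ and the problem is of model type]
\emph{Step 1: a minimization problem.} Put $\hat R_t=R$ for $t<k$, and let
\[
L(t)=\frac{\max\{t,k\}}{\hat R_t},\qquad\gamma_1=\chi_n\beta L^{q-p},\qquad\gamma_0=\chi_n\beta L^q.
\]
Distinguishing the cases $H(\xi)\ge L$ and $H(\xi)<L$, we see that
\begin{equation}\label{young}
0\le b_n(x,s,\xi)\le\gamma_1(|s|)H(\xi)^p+\gamma_0(|s|).
\end{equation}
The function $L$ is nondecreasing, $L(2t)\le CL(t)$, and \eqref{ad2} says that $\int_t^{2t}\beta\le\eps L(t)^{p-q}$ for $t\ge k$. Therefore, for $t\ge k$,
\begin{equation}\label{gam}
\int_t^{2t}\gamma_1\le\eps,\qquad\int_t^{2t}\gamma_0(\tau)\hat R_\tau^N\,d\tau\le C\eps L(t)^p\hat R_t^N\le C\eps\,t\,\Theta(t).
\end{equation}

Let $G(t)=\int_0^t\gamma_1$ and $\Psi(t)=\int_0^te^{G/(p-1)}$. The function $G$ is bounded, so $\Psi$ is convex and bi-Lipschitz. Let $h(x,t)=T_n(c(x)t^{p-1})+|f_n(x)|$. To $v\in W_0^{1,p}(\Omega)$ we associate $w=\Psi^{-1}(v^+)$ and
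\begin{gather*}
I(v)=\int_0^\infty e^{p'G}\gamma_0\,\min\{\mu_w(t),\kappa_N\hat R_t^N\}\,dt,\\
\mathcal E(v)=\frac1p\int_\Omega H(Dv)^p-\int_\Omega\int_0^{w(x)}e^{p'G(t)}h(x,t)\,dt\,dx-I(v).
\end{gather*}
The last two terms of $\mathcal E$ are Lipschitz on $L^1(\Omega)$. So $\mathcal E$ has a minimizer $v$, and clearly $v\ge0$.

Let $I_0(v)=\int_\Omega\int_0^we^{p'G}\gamma_0\,dt\,dx$; this is $I$ with the minimum replaced by $\mu_w$. Both $I$ and $I_0-I$ are nondecreasing in $v$. The variations $v\pm\tau\zeta$ with $\zeta\ge0$ and $\tau\downarrow0$ thus give
\[
e^{G(w)}h(x,w)\le-\Q v\le e^{G(w)}\big(h(x,w)+\gamma_0(w)\big).
\]
Hence $v$ is bounded, and there is a function $\gamma_*(x)$ with $0\le\gamma_*\le\gamma_0(w)$ such that
\begin{equation}\label{EL}
-\Q v=e^{G(w)}\big(h(x,w)+\gamma_*\big),\qquad-\Q w=\gamma_1(w)H(Dw)^p+\gamma_*+h(x,w).
\end{equation}

\emph{Step 2: the minimizer lies below the barrier.} Let $A=\max\{1,\sup w^\#/V\}<\infty$. Let $\Theta_A\ge\Theta$ be the function associated with the barrier $AV$, and let $S=\operatorname{ess\,sup}_{t>2Ak}\Phi_w/\Theta_A$. Fix $t\ge2Ak$, and let $\psi(l)$ be the distance from $l$ to the complement of $(\Psi(t/2),\Psi(4t))$.

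For $0<\delta\le\frac12$ we compare $v$ with $v-\delta\psi(v)$. This changes $\mu_w$ only on $[t/2,4t]$, where $G$ oscillates by at most $3\eps$. By \eqref{gam}, $I$ decreases by at most $C\eps e^{p'G(t)}t\Theta_A(t)$. Moreover $h$ is nondecreasing in its second variable, and $\frac1p((1-\delta\psi')^p-1)\le-\delta\psi'+C\delta^2|\psi'|$. So minimality gives
\begin{equation}\label{second}
\int_\Omega\psi'(v)H(Dv)^p-\int_\Omega e^{G(w)}h(x,w)\psi(v)\le C\delta\int_{\{t/2<w<4t\}}H(Dv)^p+\frac{C\eps}\delta e^{p'G(t)}t\,\Theta_A(t).
\end{equation}

We use \eqref{second} twice. First fix $\delta$ with $C\delta\le\frac12$. By the convexity of $\Psi$, $\psi'(v)=1$ on $\{t/2<w<t\}$, while $\psi'\ge-1$ everywhere. We also have $\psi\le Cte^{G(t)/(p-1)}$, $H(Dv)^p=e^{p'G(w)}H(Dw)^p$ and, by \eqref{HL}, $\int_{\{w>t/2\}}h(x,w)\le C\Theta_A(t)$. It follows that
\[
\int_{t/2}^{4t}\Phi_w\le C\int_t^{4t}\Phi_w+Ct\,\Theta_A(t)\le C(1+S)\,t\,\Theta_A(t).
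\]
Next take $\delta=\sqrt\eps$. By \eqref{EL}, the left-hand side of \eqref{second} equals $\int e^{G(w)}\gamma_*\psi(v)$. On $\{t<w\le2t\}$ we have $\psi(v)\ge\frac t2e^{G(t/2)/(p-1)}$. Together with the last display and \eqref{gam}, this gives
\[
\int_{\{t<w\le2t\}}\big(\gamma_*+\gamma_1(w)H(Dw)^p\big)\le C\sqrt\eps\,(1+S)\Theta_A(t).
\]
For small $\eps$, Lemma \ref{absorb} applies to $w$ and $AV$ and yields $w^\#\le\vartheta AV$. Hence $A=1$, $w^\#\le\vartheta V$, and $\Phi_w\le\Theta$ on $(2k,\infty)$.

Since $V\ge2k$ on $(0,R)$, the functionals $I$ and $I_0$ agree at $v$ and at all uniformly small perturbations of $v$. The variations $v+\tau\zeta$ now show that $\gamma_*=\gamma_0(w)$.

\emph{Step 3: the solution.} By \eqref{young} and \eqref{EL}, $w$ is a supersolution and $-w$ a subsolution of \eqref{app}. Apply (E) to
\[
\mathcal N(u)=b_n(x,\bar u,D\bar u)+g_n(x,\bar u)+f_n,\qquad\bar u=\max\{-w,\min\{u,w\}\}.
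\]
Testing with $(u-w)^+$ and $(-w-u)^+$ shows that the solution satisfies $|u|\le w$. So $u$ solves \eqref{app} and $u^\#\le V$.

For $t\ge4k$ let $\zeta=\min\{1,(2w/t-1)^+\}$, and test \eqref{app} with $\zeta^p(2-T_t(u)/t)$. Since $b_n\ge0$,
\[
\int_\Omega b_n\zeta^p+\frac1t\int_{\{|u|<t\}}\zeta^pH(Du)^p\le3p\int_\Omega\zeta^{p-1}H(Du)^{p-1}H(D\zeta)+3\int_{\{w>t/2\}}\big(d\,w^{p-1}+|f|\big).
\]
Almost everywhere on $\{D\zeta\ne0\}$ we have $|u|\le w<t$. Young's inequality and \eqref{HL} give
\[
\int_\Omega b_n\zeta^p\le\frac Ct\int_{t/2}^t\Phi_w+C\Theta(t)\le C\Theta(t).
\]
As $\zeta=1$ on $\{|u|>t\}$, \eqref{unif} follows.
\end{proof}

\section{Proofs of the existence and regularity theorems}

\begin{prop}\label{limit}
Let $V$ be a barrier at level $k$ adapted to $\beta$. Then \eqref{gen} has an entropy solution with $u^\#\le V$ and
\begin{equation}\label{energy}
\int_{\{|u|\le V(r)\}}H(Du)^p\le C'\Big(k+\int_r^{R_k}V(\rho)^p\rho^{N-p-1}d\rho\Big),\qquad0<r\le R.
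\end{equation}
The constant $C'$ depends only on the parameters of Section 4 and on upper bounds for $k$, $|\Omega|$ and $\max_{[0,4k]}\beta$. If $b\ge0$, $f\ge0$ and $\lambda<\Lambda_N$, then $u\ge0$.
\end{prop}

\begin{proof}
Let $u_n$ be given by Proposition \ref{approx}. By \eqref{flux}, \eqref{HL} and \eqref{unif}, $\Phi_{u_n}\le C\Theta$ on $(4k,\infty)$. For $t<4k$ the same inequalities and $H^q\le1+H^p$ give
\[
\Phi_{u_n}(t)\le C\Theta(k)+\max_{[0,4k]}\beta\cdot\Big(|\Omega|+\int_t^{4k}\Phi_{u_n}\Big).
\]
By Gronwall's lemma, $\Phi_{u_n}\le C'(1+\Theta(k))$ on $(0,4k)$. Since $V(r)\ge2k$ for $r\le R$,
\[
k\Theta(k)\le C\int_k^{V(r)}\Theta=CN\kappa_N\int_r^{R_k}|V'|^p\rho^{N-1}d\rho .
\]
Thus \eqref{energy} holds for $u_n$.

Along a subsequence, $u_n\to u$ a.e. and $T_j(u_n)\rightharpoonup T_j(u)$ in $W_0^{1,p}$ for every $j$, and $u^\#\le V$. By \eqref{HL} and Vitali's theorem, $g_n(x,u_n)+f_n\to g(x,u)+f$ in $L^1$. If $q<p$, the functions $b_n(x,u_n,Du_n)$ are equi-integrable, by \eqref{unif} and H\"older's inequality on $\{|u_n|\le t\}$. In this case we put $\Gamma=0$.

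We prove the strong convergence of the truncations with exponential test functions, as in \cite{Po}. Fix $j$ and $l>\max\{j,4k\}$, and let $z_n=T_j(u_n)-T_j(u)$ and $a_n=a(x,u_n,Du_n)$. Test \eqref{app} with $\pm e^{\pm\Gamma(u_n)}z_n^\pm\chi_l(u_n)$. The equi-integrable terms contribute $o(1)$. If $q=p$, the derivative of the exponential absorbs $b_n$. The derivative of $\chi_l$ is controlled by
\[
\frac1l\int_{\{l<|u_n|<2l\}}a_n\cdot Du_n\le\int_{\{|u_n|>l\}}|b_n+g_n+f_n|\le C\Theta(l),
\]
which follows by testing with $(1-\chi_l(u_n))\sign u_n$. Hence
\[
\limsup_{n\to\infty}\ \pm\int_\Omega e^{\pm\Gamma(u_n)}\chi_l(u_n)\,a_n\cdot Dz_n^\pm\le Cj\,e^{\Gamma(2l)}\Theta(2l).
\]

The part of these integrals over $\{|u_n|>j\}$ tends to $0$, because $\chi_l(u_n)a_n$ is bounded in $L^{p'}$ and $\mathbf 1_{\{|u_n|>j\}}DT_j(u)\to0$ in $L^p$. Also, since $z_n^\pm\rightharpoonup0$,
\[
\int_\Omega e^{\pm\Gamma(T_ju_n)}a(x,T_ju_n,DT_ju)\cdot Dz_n^\pm\to0 .
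\]
Note that $a(x,s,0)=0$ by \eqref{h1} and continuity. Subtracting, and using monotonicity to remove the weights, we obtain
\[
\limsup_{n\to\infty}\int_\Omega\big(a(x,T_ju_n,DT_ju_n)-a(x,T_ju_n,DT_ju)\big)\cdot Dz_n\le C_j\,e^{\Gamma(2l)}\Theta(2l).
\]
The right-hand side tends to $0$ as $l\to\infty$, by \eqref{Theta} or \eqref{wt2}. By (S), $T_j(u_n)\to T_j(u)$ strongly.

With \eqref{unif} and Vitali's theorem, this gives $b_n(x,u_n,Du_n)\to b(x,u,Du)$ in $L^1$. We can now pass to the limit in \eqref{energy}, and in \eqref{app} tested with $T_j(u_n-\varphi)$.

Finally let $b,f\ge0$. Testing with $-u_n^-$ and using the Hardy--Littlewood, P\'olya--Szeg\H o and Hardy inequalities, we get
\[
\int_\Omega H(Du_n^-)^p\le\int_\Omega c\,(u_n^-)^p\le\frac\lambda{\Lambda_N}\int_\Omega H(Du_n^-)^p.
\]
So $u_n\ge0$ if $\lambda<\Lambda_N$.
\end{proof}

\begin{lem}\label{values}
Let $q=p$. Then $\lambda^*(m)\le\Lambda(m)$, with equality if $\omega(t)\to0$. If $t\beta(t)\to\ell<\infty$, then $\lambda^*(m)=\Lambda(m)-\ell\alpha_m^p$.
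\end{lem}

\begin{proof}
Let $0\le\ell\le\liminf t\beta(t)$ be finite. Suppose that $y\in\mathcal Y_m$ and that the lower limit of $\mathcal G[y]$ exceeds $F(\alpha_m)-\ell\alpha_m^p$. Then there is $\delta>0$ such that $ty'\le-\delta$ for a.e. large $t$ with $|y-\alpha_m|\le\delta$. The singular part of $y'$ is nonpositive. So either $y\ge\alpha_m+\delta$ for all large $t$, or $y\le\alpha_m-\delta$ for all large $t$. Both contradict the definition of $\mathcal Y_m$. This proves the upper bounds. If $t\beta\to\ell$, the choice $y=\alpha_m$ gives equality.

Now let $\omega\to0$. The function $E(\tau)=\exp(\Gamma(e^\tau)/(p-1))$ is nondecreasing, and $E(\tau+1)/E(\tau)\to1$. Put
\[
P(\tau)=\int_{\tau-1}^\tau\Big(\int_\xi^{\xi+1}E\Big)^{-1}d\xi,\qquad y(e^\tau)=\frac{\alpha_m}{E(\tau)P(\tau)}.
\]
Then $EP\to1$ and $P'/P\to0$. By Fubini's theorem $|\int_0^TEP\,d\tau-T|\le1$, so $y\in\mathcal Y_m$. Finally, $\mathcal G[y]=F(y)+(p-1)y^pP'/P\to\Lambda(m)$.
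\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $f=0$, take $u=0$. Otherwise we construct an adapted barrier $V\le CW$, with $W$ as in Lemma \ref{env} and $C$ independent of $f$ and $K$.

\emph{The barrier for $q<p$.} By \eqref{lam1} we can choose $0<\alpha'<\min\{\alpha_\beta,\alpha_m\}$, $\alpha''>\alpha_m$ and $\eta>0$ such that $F\ge\lambda+4\eta$ on $[\alpha',\alpha'']$. Take $\underline y=\alpha'$ and $\overline y=\alpha''$. By \eqref{ric}, $\LL\widetilde W\ge\lambda+3\eta$ if $\delta$ is small. Let
\[
V=A_0\widetilde W,\qquad A_0=\max\{\eta^{-1/(p-1)},2L_0^{\alpha''}\}.
\]
Then $V$, restricted to $\{V\ge k\}$, is a barrier at any level $k\le W(R)$. By \eqref{Wpt},
\begin{equation}\label{Rt}
R_t\le CR\,(K/t)^{1/\alpha'}+C\big(\|f\|_{m,\sigma}^{1/(p-1)}/t\big)^{1/\alpha_m}.
\end{equation}
Since $\alpha'<\alpha_\beta$ and $\omega(t)=o(t^{(p-q)/\alpha_m})$, condition \eqref{ad2} holds with $k=K$ for a suitable large $K$.

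\emph{The barrier for $q=p$.} Choose $\eta>0$, $y\in\mathcal Y_m$ and $k$ such that $\mathcal G[y]\ge\lambda+4\eta$ a.e. on $[k,\infty)$. There is $y_0<\bar\alpha$ with $F\le\lambda+3\eta$ on $[y_0,\infty)$. Where $y\ge y_0$ we have $(p-1)ty^{p-1}y'\le-\eta$. After increasing $k$ we may therefore assume $y\le y_0$.

Let $U\colon(0,1]\to[k,\infty)$ be the inverse of $t\mapsto\exp\big(-\int_k^t\frac{d\tau}{\tau y(\tau)}\big)$. Then $y_U=y(U)$, and $U(r)\approx r^{-\alpha_m}$ by the definition of $\mathcal Y_m$. Take $K=1$ in Lemma \ref{env} and put
\[
V=U\big((A_0\widetilde W)^{-1/\alpha_m}\big)\qquad\text{on }\{A_0\widetilde W\ge1\}.
\]
With $z=y_{\widetilde W}/\alpha_m$ we have $y_V=z\,y(V)$. Evaluating $y$ and $\mathcal G[y]$ at $V$, we get from \eqref{ric}
\[
\LL V-V\beta(V)y_V^p=z^p\mathcal G[y]+y^{p-1}\big((N-p)(z^{p-1}-z^p)+(p-1)z^{p-2}rz'\big).
\]
Choose $\alpha',\alpha''$ close to $\alpha_m$ and $\delta$ small. Then \eqref{ad1} holds, and $y_V$ stays in a fixed compact subset of $(0,\bar\alpha)$. The singular part of $y_V'$ is nonnegative, so $V$ is admissible. Since $V\approx A_0W$ uniformly in $A_0$ and $f$, and $W(R)\ge1$, the last two conditions in \eqref{bar} hold for a large $A_0$ independent of $f$.

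\emph{Regularity.} Let $u$ be the solution given by Proposition \ref{limit}. The claim on its sign holds because $\lambda^*(m)\le\Lambda_N$. Since $(p-1)\alpha_m=(N-mp)/m$,
\begin{equation}\label{est1}
\big\||u|^{p-1}\big\|_{\frac{Nm}{N-mp},\sigma}\le C[W].
\end{equation}
This is (i).

Put $\theta=p(\alpha_m-\alpha_*)$, so that $W^p\rho^{N-p}=(\rho^{\alpha_m}W)^p\rho^{-\theta}$. The right-hand side of \eqref{energy} stays bounded as $r\to0$ if $\theta<0$, or if $\theta=0$ and $\sigma\le p'$. This proves (iii).

Let $\theta>0$. Since $\mu_u(V(r))\le\kappa_Nr^N$, Chebyshev's inequality gives
\[
H(Du)^\#(2^{1/N}r)^p\le(\kappa_Nr^N)^{-1}\int_{\{|u|\le V(r)\}}H(Du)^p .
\]
By \eqref{energy}, for $r\le R$,
\[
\big(r^{\alpha_m+1}H(Du)^\#(2^{1/N}r)\big)^p\le C'\Big(kr^\theta+\int_r^\infty\Big(\frac r\rho\Big)^\theta(\rho^{\alpha_m}W)^p\frac{d\rho}\rho\Big).
\]
We have $(p-1)(\alpha_m+1)=(N-m)/m$. Discretizing dyadically as in Lemma \ref{env}, we obtain
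\begin{equation}\label{est2}
\|H(Du)^{p-1}\|_{\frac{Nm}{N-m},\sigma}\le C'\big(k^{1/p'}+[W]\big),
\end{equation}
which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The equality $\lambda^*(m)=\Lambda(m)$ follows from Lemma \ref{values} if $q=p$, and from $\alpha_\beta=\infty$ if $q<p$.

In the previous proof, $k$ and $K$ do not depend on $f$ when $q=p$. When $q<p$ we can now fix $k=K$ so large that $R^{p-q}\omega\le\eps$ on $[k,\infty)$. In both cases \eqref{Wnorm}, \eqref{est1} and \eqref{est2} give the bound $C(1+\|f\|_{m,\sigma})$.

It remains to treat small $f\ne0$ when $q<p$. Take $K=0$ and $k=\min\{1,W(R),\|f\|_{m,\sigma}^{p'}\}$. The function $\omega$ is bounded, and $\omega(t)\to0$ as $t\to0$ because $q>p-1$. So $R^{p-q}\omega\le\eps$ on some interval $(0,t_1]$. On $[t_1,\infty)$, condition \eqref{ad2} follows from \eqref{Rt} if $\|f\|_{m,\sigma}$ is small. Now \eqref{est1} and \eqref{est2} give the bound $C\|f\|_{m,\sigma}$.
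\end{proof}

\section{Optimality of the critical value}

In this section $u\ge0$ is an entropy solution of \eqref{model} in $\W_R$, $r=H^o(x)$, and $f=f(r)$ is nonincreasing with $\inf f>0$. We do not assume that $u$ is radial. Put
\[
M(r)=\operatorname*{ess\,inf}_{\W_r}u,\qquad\mathcal B(r,s,\xi)=\beta(s)H(\xi)^q+\lambda r^{-p}s^{p-1}+f(r).
\]
The next proof combines Hadamard's three spheres argument with the touching argument that relates weak and viscosity supersolutions (compare \cite{JLM}).

\begin{lem}\label{min}
The function $M$ is admissible on $(0,R)$, and almost everywhere
\begin{equation}\label{ode}
\LL M\ge\lambda+r^pM^{1-p}\big(f+\beta(M)|M'|^q\big).
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\zeta\in W_0^{1,p}\cap L^\infty$ vanish where $u$ is large. Take $\varphi=T_l(u)+\zeta$ and $j>\|\zeta\|_\infty$ in the entropy inequality, and let $l\to\infty$. This gives
\begin{equation}\label{super}
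\int a_H(Du)\cdot D\zeta\ge\int\mathcal B(r,u,Du)\,\zeta.
\end{equation}
The truncations $T_l(u)$ with $l\ge M(\rho)$ have trace at least $M(\rho)$ on $\partial\W_\rho$. So we may use $\zeta=(w-u)^+$ on a Wulff ball or annulus, for any radial $C^1$ function $w$ with $w\le M$ on its boundary.

Comparison in $\W_\rho$ with $M(\rho)+\delta(\rho^{p'}-r^{p'})$, for small $\delta$, shows that $M$ is strictly decreasing, hence positive. Comparison on annuli with the $\Q$-harmonic functions $c_1+c_2r^{-\bar\alpha}$ shows that $M$ is a concave function of $r^{-\bar\alpha}$. Thus $M$ is admissible and twice differentiable a.e., and $u(x)\ge M(H^o(x))$ a.e.

Suppose that \eqref{ode} fails at a point $r_0$ where $M$ is twice differentiable and $f$ is continuous. Let $w$ be the second-order Taylor polynomial of $M$ at $r_0$, minus a small positive multiple of $(r-r_0)^2$. On a thin annulus $\mathcal A$ around $\{r=r_0\}$ we have $w'<0$ and $0<w\le M$, with $w<M$ on $\partial\mathcal A$. Moreover $-\Q w\le\mathcal B(r,w,Dw)-\delta$ in $\mathcal A$ for some $\delta>0$.

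For small $\tau>0$ let $\zeta=(w+\tau-u)^+$ in $\mathcal A$ and $\zeta=0$ elsewhere. Then $\zeta\le\tau$, and $w\le u\le w+\tau$ on $\{\zeta>0\}$. By \eqref{super},
\[
\int_{\{\zeta>0\}}\Big[\big(a_H(Dw)-a_H(Du)\big)\cdot(Dw-Du)+\big(\mathcal B(r,u,Du)-\mathcal B(r,w,Dw)+\delta\big)\zeta\Big]\le0.
\]
By continuity there is $\delta_1>0$ such that, for all small $\tau$, the second term is positive where $|Du-Dw|\le\delta_1$. Where $|Du-Dw|>\delta_1$, strict monotonicity bounds the first term below by a positive constant independent of $\tau$, while the second is at least $-C\tau$. So for small $\tau$ the integrand is positive, and therefore $\zeta=0$ a.e.

Thus $u\ge w+\tau$ in $\mathcal A$, and $M\ge w+\tau$ at the inner radius of $\mathcal A$. Since $w$ decreases, $M(r_0)\ge w(r_0)+\tau=M(r_0)+\tau$, a contradiction.
\end{proof}

\begin{lem}\label{odelem}
Let $y=y_M$ and $0<r\le R/2$. The constants below depend only on $N,p,q$ and on $\lambda$ or $\lambda'$.
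\begin{itemize}
\item[(a)] $y(r)\le C$ and $r^pf(r)\le CM(r)^{p-1}$.
\item[(b)] Suppose that $\LL M\ge\lambda'>0$ a.e. Then $\lambda'\le\Lambda_N$ and $y\ge\alpha_-(\lambda')$. If $\lambda'<\Lambda_N$, then also $y(r)\le\alpha_+(\lambda')+C(r/R)^\delta$ for some $\delta>0$.
\item[(c)] If $\lambda>0$, then $r^{p-q}\omega(M(r))\le C$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $J_M$ is nondecreasing, $M(r)\ge J_M(r)^{1/(p-1)}\int_r^{2r}\rho^{-\bar\alpha-1}d\rho$. This bounds $y$. By \eqref{ode}, $J_M(r)\ge r^Nf(r)/N$, which gives the second bound.

(b) By \eqref{ric}, $Y=y^{p-1}$ satisfies
\[
rY'\ge Z(Y):=\lambda'-(N-p)Y+(p-1)Y^{p'}\ge\lambda'-\Lambda_N.
\]
As $Y$ is bounded near $0$, we must have $\lambda'\le\Lambda_N$. If $\lambda'<\Lambda_N$, the convex function $Z$ vanishes at $Y_\pm=\alpha_\pm^{p-1}$, with slopes $\delta_-<0<\delta_+$. Hence $rY'\ge\delta_\pm(Y-Y_\pm)$, and both functions $r^{-\delta_\pm}(Y-Y_\pm)$ are nondecreasing. The one with the minus sign tends to $0$ as $r\to0$, which gives the lower bound. Evaluating the other at $R/2$ gives the upper bound. For $\lambda'=\Lambda_N$, the lower bound follows by approximation.

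(c) By (b), $M(0+)=\infty$. Let $t=M(r)$ and define $r'$ by $M(r')=2t$. Then $\log(r/r')\le(\log2)/\alpha_-$. Integrating \eqref{ode} by means of \eqref{ric}, we obtain
\begin{equation}\label{key}
\int_{r'}^ry^{q-1}\Big(\frac\rho M\Big)^{p-q}\beta(M)|M'|\,d\rho\le y(r)^{p-1}-y(r')^{p-1}+(\Lambda_N-\lambda)\frac{\log2}{\alpha_-}.
\end{equation}
Since $\alpha_-\le y\le C$, the right-hand side is bounded, and the left-hand side is comparable to $(r/t)^{p-q}\int_t^{2t}\beta=r^{p-q}\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $u^\#\ge M$. Suppose first that $f=Ar^{-N/m}$ and $u^{p-1}\in L(\frac{Nm}{N-mp},\infty)$. Then $r^{\alpha_m}M$ is bounded above, and by (a)
\begin{equation}\label{low}
M(r)\ge C^{-1}A^{1/(p-1)}r^{-\alpha_m}\qquad\text{for }r\le R/2.
\end{equation}
The upper bound shows that $\lambda+r^pM^{1-p}f\ge\lambda'$ for some $\lambda'>\lambda$. By (b), after decreasing $\lambda'$, we have $\lambda'<\Lambda_N$. Since $M\approx r^{-\alpha_m}$ near $0$, (b) also gives $\alpha_-(\lambda')\le\alpha_m\le\alpha_+(\lambda')$. Hence $\lambda<\lambda'\le\Lambda(m)$. This proves (ii) for $\sigma=\infty$.

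(i) Let $q=p$, and suppose that such a solution exists for some $R$ and $A$. Regard $y$ as a function of $t=M(r)$. Since $dt/(ty)=-dr/r$ and $M\approx r^{-\alpha_m}$, we have $y\in\mathcal Y_m$. By \eqref{ric} and \eqref{ode}, $\mathcal G[y]\ge\lambda'$. Thus $\lambda<\lambda^*(m)$.

Let $q<p$ and $\lambda>0$, and suppose that such a solution exists for all $R$ and $A$. Put $K=M(R/2)$. Every $t\ge K$ equals $M(r)$ for some $r\le R/2$. By \eqref{low} and (b),
\[
r\ge C^{-1}\big(A^{1/(p-1)}/t\big)^{1/\alpha_m},\qquad r\ge\frac R2(K/t)^{1/\alpha_-(\lambda)}.
\]
So (c) gives, for all $t\ge K$,
\[
t^{-\frac{p-q}{\alpha_m}}\omega(t)\le CA^{-\frac{p-q}{(p-1)\alpha_m}},\qquad(K/t)^{\frac{p-q}{\alpha_-(\lambda)}}\omega(t)\le CR^{q-p}.
\]
Let $A\to\infty$, which forces $K\to\infty$, and then let $R\to\infty$. We find that $\omega(t)=o(t^{(p-q)/\alpha_m})$ and $\alpha_-(\lambda)\le\alpha_\beta$. Together with $\lambda<\Lambda(m)$, this gives $\lambda\le\lambda^*(m)$.

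(ii) Let $\sigma<\infty$, and apply (b) with $\lambda'=\Lambda(m)$. If $m\ge(p^*)'$, then $\alpha_-(\lambda')=\alpha_m$. So already for $f=1$ the function $r^{\alpha_m}M$ is bounded below near $0$, and the quasinorm of $u^{p-1}$ is infinite.

If $m<(p^*)'$, then $\alpha_+(\lambda')=\alpha_m$. Hence $\rho^{\alpha_m}M(\rho)\le Cr^{\alpha_m}M(r)$ for $\rho\le r\le R/2$. Take
\[
f=1+\sum_{j\ge1}2^{-j}\rho_j^{-N/m}\mathbf 1_{\{r\le\rho_j\}}\in L(m,\sigma),\qquad\rho_j=R\exp(-2^{j^2}).
\]
By (a), $(r^{\alpha_m}M)^{p-1}\ge C^{-1}2^{-j}$ on $(\rho_j,R/2)$. Since $2^{-j\sigma}2^{j^2}\to\infty$, the quasinorm is again infinite.

(iii) For $q=p$ and $0<\lambda<\Lambda_N$, inequality \eqref{key} and (b) give
\[
\alpha_-^{p-1}\limsup_{t\to\infty}\omega(t)\le\alpha_+^{p-1}-\alpha_-^{p-1}+(\Lambda_N-\lambda)\frac{\log2}{\alpha_-}.
\]
As $\lambda\to\Lambda_N$, both $\alpha_\pm$ tend to $\alpha_*$, and the right-hand side tends to $0$.
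\end{proof}

\begin{rem}
For $q=p$, the additive constant in Theorem \ref{T2} cannot be omitted. Fix $0<\lambda<\Lambda(m)$, and take a compactly supported $\beta$ for which $\omega(1)$ exceeds the constant in Lemma \ref{odelem}(c). Then $M(R/2)>1$. So every nonnegative solution is at least $1$ on $\W_{R/2}$, however small the constant datum $f>0$ is.
\end{rem}

\end{document}
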